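# A short proof that recognizability equals definability for graphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk and Pilipczuk proved Courcelle's conjecture by showing that an MSO transduction can compute a tree decomposition of width f(k) for every graph of treewidth at most k. We give a short proof by an exchange argument, based on Menger's theorem, submodularity and depth-first search. It needs no factorization forests, no guidance systems and no reduction to pathwidth. It directly gives the optimal bound f(k) = k.

## 1. Introduction

Graphs are finite and simple. A graph is encoded by its vertices, its edges and their incidence relation, so monadic second-order logic (MSO) can quantify over sets of vertices and of edges. Counting MSO (CMSO) adds the predicates "|X| is divisible by m".

As in [7], an *MSO transduction* is a finite composition of three operations:

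- guess a fixed number of subsets of the universe;
- take a fixed number of copies of the structure;
- define a new structure by MSO formulas, provided a given MSO sentence holds.

Tree decompositions are indexed by rooted forests. One is encoded by the graph together with the nodes, the parent relation and the bag relation.

**Theorem A.** *For every k there is an MSO transduction from graphs to tree decompositions with the following properties. Every output on a graph G is a tree decomposition of G of width at most k. If tw(G) ≤ k, there is at least one output.*

**Theorem B** (Courcelle's conjecture). *A property of graphs of bounded treewidth is recognizable if and only if it is definable in CMSO.*

Recognizability is defined in Section 7. The "if" direction of Theorem B is Courcelle's classical theorem [10]. The conjecture [10, 11] was the "only if" direction.

### Previous proofs

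Bojańczyk and Pilipczuk [7] proved Theorem B. Their main step was Theorem A with output width doubly exponential in k, proved in three parts:

1. Bounded pathwidth is handled with Simon's factorization forest theorem and guidance systems.
2. Bounded treewidth is reduced to bounded pathwidth by routing paths with low congestion in hypergraphs.
3. The resulting nested decompositions are merged.

The exposition in Bojańczyk's book [5, Section 6.3] follows the same three-part plan. Output width k was obtained in a second paper [8], by composing the transduction of [7] with another one based on the Dealternation Lemma.

Later work extends the theory rather than replacing this proof. The extension to linear cliquewidth [6] again uses Simon's theorem, and Siebertz's extension to cliquewidth [14] uses the transduction of [7] as a black box. To my knowledge, [5, 7] were the simplest complete proofs available.

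### What is new

The statements are due to [7, 8]. The proof is new. It obtains Theorem A in a single induction, uses no result from those papers, and relies only on the textbook facts listed in Section 2.

We build a nested family of connected vertex sets. In round s we add sets with exactly s neighbours, while making sure that the family can still be completed to a decomposition of width k. Consider a largest possible collection of sets to add. We do not try to define this collection in MSO. We guess only some edge directions that it induces. By submodularity, these directions and a lexicographic order determine a replacement collection that is just as large. The replacement is definable.

Several ingredients are borrowed. The language of tubes and tubings is from Carr and Devadoss [9]. Lemma 3 is a safe-separator argument in the style of Bodlaender and Koster [4]; see also Bellenbaum and Diestel [1]. Lemma 4 combines the way Blumensath and Courcelle [2] order a graph along a spanning forest with Bodlaender's idea [3] of adding edges between highly connected vertices. Selecting a definable representative lexicographically is familiar from the theory of Mazurkiewicz traces.

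## 2. Tubings

We use Menger's theorem and the following standard facts [12, 13].

- **(F1)** Taking minors does not increase treewidth. Gluing two graphs of treewidth at most k along a clique gives a graph of treewidth at most k.
- **(F2)** A graph has treewidth at most k if and only if it is a spanning subgraph of a chordal graph with no clique of size k+2.
- **(F3)** (Dirac) If a clique in a chordal graph does not contain all vertices, then some vertex outside it is *simplicial*, meaning that its neighbours form a clique.

Fix k and a graph G. For A ⊆ V(G), let N(A) be the set of vertices outside A that have a neighbour in A. This notation always refers to G. The *order* of A is ord(A) = |N(A)|. Since ord(A) = |A ∪ N(A)| − |A|, the order is submodular:

$$\operatorname{ord}(A\cup A')+\operatorname{ord}(A\cap A')\le \operatorname{ord}(A)+\operatorname{ord}(A').$$

A *tube* is a nonempty vertex set that induces a connected subgraph. The *components* of a vertex set are the maximal tubes inside it. Two sets *touch* if they intersect or are joined by an edge. Two tubes are *compatible* if one contains the other or they do not touch. A tube is compatible with a family if it is compatible with each member.

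A *tubing* is a family 𝓛 of pairwise compatible tubes that includes the components of G. The *children* of D ∈ 𝓛 are the maximal members of 𝓛 properly contained in D. Distinct children do not touch. The *margin* μ(D) is D minus its children. It is nonempty because D is connected, and the margins partition V(G). A tubing is *complete* if every margin is a single vertex.

**Lemma 1.** *Let 𝓛 be a complete tubing, and let $D_v$ be its member with margin {v}. Make v the parent of w when $D_w$ is a child of $D_v$, and give v the bag $\beta(v)=\{v\}\cup N(D_v)$. This is a tree decomposition of G, and $N(D_w)\subseteq\beta(v)$ whenever v is the parent of w.*

*Proof.* The inclusion holds because $D_v$ consists of v and children that pairwise do not touch.

Suppose u ∈ β(w) and u ≠ w. Then $D_w$ is not a component of G, so w has a parent, and the parent's bag contains u. Repeating this, we reach the node u. So the nodes whose bags contain u form a connected set.

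If uv is an edge, then $D_u$ and $D_v$ touch, so we may assume $D_u\subsetneq D_v$. Then u, v ∈ β(u). ∎

Let $G_{\mathcal L}$ be obtained from G by making N(D) a clique for every D ∈ 𝓛. Call a family 𝓛 *valid* if it is a tubing and $\operatorname{tw}(G_{\mathcal L})\le k$. Every tubing contained in a valid one is valid.

**Lemma 2.** *Every member of a valid tubing has order at most k. Every inclusion-maximal valid tubing is complete.*

*Proof.* Let 𝓛 be valid and let D ∈ 𝓛. Contracting D in $G_{\mathcal L}$ creates a clique of size ord(D)+1, so ord(D) ≤ k.

Now let 𝓛 be maximal, and let $H\supseteq G_{\mathcal L}$ be a chordal graph as in (F2). By (F3), some x ∈ μ(D) is simplicial in H[μ(D) ∪ N(D)]. Let A be the tube consisting of x and all children of D adjacent to x.

Every child of D that touches A is contained in A. Hence A is compatible with 𝓛, and N(A) ⊆ μ(D) ∪ N(D). Every vertex of N(A) is adjacent to x in $G_{\mathcal L}$, so N(A) is a clique of H. Thus 𝓛 ∪ {A} is valid, and A ∈ 𝓛 by maximality. Since A ⊆ D contains x ∈ μ(D), we have A = D. Therefore μ(D) = {x}. ∎

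So it suffices to define a maximal valid tubing in MSO.

## 3. Minimum cuts can be added

**Lemma 3.** *Let 𝓚 be valid, and let B ⊆ B′ be members of 𝓚. Among the tubes A that are compatible with 𝓚 and satisfy B ⊆ A ⊆ B′, choose any one of minimum order. Then 𝓚 ∪ {A} is valid.*

*Proof.* Put $H=G_{\mathcal K}$, X = N(B) and Y = N(B′). Both X and Y are cliques of H.

Any tube Q compatible with 𝓚 has the same neighbourhood in H as in G. Indeed, if C ∈ 𝓚 and N(C) meets Q, then compatibility forces C ⊆ Q, so N(C) ⊆ Q ∪ N(Q). This applies to A and to all members of 𝓚.

*Step 1: H contains ord(A) disjoint X–Y paths.* As usual, an X–Y path meets X only in its first vertex and Y only in its last. Let S be a smallest vertex set meeting all X–Y paths of H. By Menger's theorem, it suffices to show |S| ≥ ord(A).

A path can leave B only through X. Hence X–Y paths avoid B, and so does S. For the same reason, H − S has no path from B to Y. Let A′ be the component of G − S containing B. Then B ⊆ A′ ⊆ B′ and N(A′) ⊆ S.

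We check that A′ is compatible with 𝓚. Suppose C ∈ 𝓚 touches A′ but does not contain it. Then C ⊆ B′, and A′ contains a vertex y ∈ N(C). Suppose also that C contains some z ∈ S. By minimality of S, some X–Y path meets S only in z. After z, this path leaves C through a vertex y′ ∈ N(C). The vertices y and y′ are equal or adjacent in H. So in H − S we can walk from B to y, then to y′, and then to Y, which is impossible. Hence C avoids S, and therefore C ⊆ A′.

The choice of A now gives |S| ≥ ord(A′) ≥ ord(A).

*Step 2: contracting the paths.* We have X ⊆ A ∪ N(A) and Y ∩ A = ∅, so each of these paths meets N(A). There are |N(A)| disjoint paths, so each meets N(A) in exactly one vertex, and together they cover N(A). Each path lies in A before that vertex, and outside A ∪ N(A) after it.

Let $H'=G_{\mathcal K\cup\{A\}}$, which is H with N(A) made a clique. Since X is a clique, contracting the initial segments of the paths onto N(A) shows that H′ − A is a minor of H. Since Y is a clique, contracting the final segments shows that H′[A ∪ N(A)] is a minor of H. The graph H′ is obtained by gluing these two graphs along the clique N(A), so tw(H′) ≤ k by (F1). ∎

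## 4. A starting tubing with ordered margins

From here to the end of the proof of Proposition 6, assume tw(G) ≤ k. We call a relation or a family of sets *definable* if it is defined by an MSO formula, independent of G, for a suitable choice of set parameters in G.

For distinct subsets X, Y of a linearly ordered set, write $X<_{\rm lex}Y$ if the least element of their symmetric difference lies in Y. This is a linear order that extends proper inclusion, and it is MSO-definable from the underlying order.

**Lemma 4.** *There are a definable valid tubing 𝓛₀ and a definable relation ≺ that linearly orders each margin of 𝓛₀.*

*Proof.* Take a rooted depth-first search forest T of G, so that every edge of G joins an ancestor to a descendant. Let $T_v$ be the set of descendants of v, including v. The sets $T_v$ form a tubing, and $N(T_v)$ consists of ancestors of v.

Call two vertices v, w with the same parent *twins* if $N(T_v)=N(T_w)$. *Mark* the roots, and mark every vertex whose twin class has more than k members. Put $\mathcal L_0=\{T_v : v\text{ is marked}\}$.

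Fix a tree decomposition of G of width at most k. If v is marked, then any two distinct vertices $x,y\in N(T_v)$ are joined by k+1 internally disjoint paths, through the subtrees of the twins. So x and y share a bag. Otherwise, take the bag containing x that is nearest to the bags containing y; its at most k vertices other than x would separate x from y. Thus the decomposition is also one of $G_{\mathcal L_0}$, and 𝓛₀ is valid.

Label the unmarked vertices with 1, …, k so that twins receive different labels. Order the unmarked children of each vertex p of T as follows. First compare the sets $N(T_v)$ lexicographically, as subsets of the path from the root to p. Then break ties by the labels.

Each margin of 𝓛₀ is a subtree of T whose only marked vertex is its top vertex. Let ≺ be the preorder traversal of this subtree. That is, u ≺ v if u is a proper ancestor of v, or if $u\in T_{u'}$ and $v\in T_{v'}$ for unmarked siblings u′, v′ with u′ before v′.

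Both 𝓛₀ and ≺ are definable from the edges and roots of T, the marks and the labels. ∎

If a tubing contains 𝓛₀, then each of its margins lies in a margin of 𝓛₀, and so is also linearly ordered by ≺.

## 5. The exchange argument

Call a valid tubing 𝓛 *s-saturated* if there is no tube A ∉ 𝓛 of order less than s such that 𝓛 ∪ {A} is valid. In this section, fix an s-saturated tubing 𝓛 ⊇ 𝓛₀. Children and margins refer to 𝓛 unless stated otherwise.

An *extension* is a family 𝓝 of tubes of order exactly s, none of them in 𝓛, such that 𝓛 ∪ 𝓝 is valid. The *home* of a tube is the smallest member of 𝓛 containing it. Let $\mathcal N_D$ be the set of members of 𝓝 with home D. Two facts follow directly from the definitions.

- **(H1)** A member of $\mathcal N_D$ properly contains every child of D that it touches.
- **(H2)** A tube lying between two members of $\mathcal N_D$ under inclusion has home D and is not in 𝓛.

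Fix an extension 𝓝 and a tube D ∈ 𝓛. We construct a replacement $\mathcal A_D$ for $\mathcal N_D$.

Let $U_D=\bigcup\mathcal N_D$. For $u\in U_D$, let B(u) be the smallest member of $\mathcal N_D$ containing u. Define a digraph $\Gamma_D$ on $U_D$ by

$$u\to v\quad\Longleftrightarrow\quad uv\in E(G)\ \text{ and }\ v\in B(u).$$

A subset of $U_D$ is *closed* if no arc leaves it. Unions, intersections and components of closed sets are closed. A *tight* tube is a closed tube of order s. Every member of $\mathcal N_D$ is tight.

The *trace* of a set A is A ∩ μ(D). For X ⊆ μ(D), put

$$Z_X=\bigcup\{A : A\text{ is tight and } A\cap\mu(D)\le_{\rm lex}X\}.$$

Let $\mathcal A_D$ be the family of all components of all the sets $Z_X$. It depends on 𝓝 only through $\Gamma_D$.

**Lemma 5.** *All members of $\mathcal A_D$ have home D, the family $(\mathcal N\setminus\mathcal N_D)\cup\mathcal A_D$ is an extension, and $|\mathcal A_D|\ge|\mathcal N_D|$.*

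*Proof.* Obtain the valid tubing 𝓚 from 𝓛 ∪ 𝓝 by deleting those members of $\mathcal N_D$ that are neither minimal nor maximal in $\mathcal N_D$.

*Step 1: every closed tube A lies between a minimal and a maximal member of $\mathcal N_D$, and is compatible with 𝓚.*

Distinct maximal members of $\mathcal N_D$ do not touch, so A lies in one of them, say B′.

Choose u ∈ A with B(u) inclusion-minimal. Every v ∈ A ∩ B(u) then has B(v) = B(u), so all neighbours of v in B(u) belong to A. Since B(u) is connected, B(u) ⊆ A. In particular, A contains a minimal member of $\mathcal N_D$.

Now suppose C ∈ 𝓚 touches A but does not contain it. Then C ⊊ B′. Moreover, C properly contains no member of $\mathcal N_D$, since otherwise (H2) would make C one of the deleted tubes. Let v ∈ A lie in C ∪ N(C). Then B(v) touches C, so C ⊆ B(v). Hence all neighbours of v in C belong to A. Since C is connected and touches A, it follows that C ⊆ A.

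*Step 2: if B ⊆ B′ belong to $\mathcal K\cap\mathcal N_D$, then every tube between them that is compatible with 𝓚 has order at least s.*

By Lemma 3, such a tube of minimum order can be validly added to 𝓚, and hence to 𝓛. It is not in 𝓛 by (H2). Since 𝓛 is s-saturated, its order is at least s.

Together with Step 1, this shows that every closed tube has order at least s.

*Step 3: if tight tubes A and A′ touch, then A ∪ A′ is tight, and so is every component of A ∩ A′.*

If $u,v\in U_D$ are adjacent, then one of B(u), B(v) contains the other, so u → v or v → u. Therefore closed sets that touch must intersect. Let C be any component of A ∩ A′. Then N(C) ⊆ N(A ∩ A′), so Step 2 and submodularity give

$$2s\le \operatorname{ord}(A\cup A')+\operatorname{ord}(C)\le \operatorname{ord}(A\cup A')+\operatorname{ord}(A\cap A')\le 2s.$$

Hence both A ∪ A′ and C have order s.

*Step 4: the replacement gives an extension.*

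A component of $Z_X$ is a union of tight tubes, which can be listed so that each touches the union of the earlier ones. By Step 3, it is tight. So, by Step 1 and (H2), every member of $\mathcal A_D$ has order s, has home D, is not in 𝓛, and is compatible with 𝓚.

The sets $Z_X$ form a chain under inclusion, so their components are pairwise compatible. Add the members of $\mathcal A_D$ to 𝓚 one at a time. By Steps 1 and 2, each lies between two members of $\mathcal K\cap\mathcal N_D$, and has minimum order among the tubes between them that are compatible with the current tubing. By Lemma 3, each addition preserves validity. Thus $\mathcal K\cup\mathcal A_D$ is valid, and so is the tubing $\mathcal L\cup(\mathcal N\setminus\mathcal N_D)\cup\mathcal A_D$ contained in it.

*Step 5: counting.*

For each $B\in\mathcal N_D$, choose a vertex $v_B$ in the margin of B with respect to 𝓛 ∪ 𝓝. Then $B(v_B)=B$, and $v_B\in\mu(D)$ by (H1).

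Among the tight tubes containing $v_B$ (B is one), choose M with lexicographically least trace, and call this trace $X_B$. The component of M ∩ B containing $v_B$ is tight by Step 3. Its trace is a subset of $X_B$, so it equals $X_B$ by minimality. Hence

$$v_B\in X_B\subseteq B.$$

Let $A_B\in\mathcal A_D$ be the component of $Z_{X_B}$ containing $v_B$. Suppose $A_B=A_{B'}$. Then $v_{B'}\in Z_{X_B}$, so $X_{B'}\le_{\rm lex}X_B$. By symmetry, $X_B=X_{B'}$. It follows that $v_B\in B'$ and $v_{B'}\in B$, so B ⊆ B′ ⊆ B. Thus the map $B\mapsto A_B$ is injective. ∎

## 6. Proof of Theorem A

**Proposition 6.** *For each s = 0, …, k+1 there is a definable s-saturated tubing $\mathcal L_s\supseteq\mathcal L_0$.*

*Proof.* Every valid tubing is 0-saturated, so Lemma 4 starts the induction. Suppose $\mathcal L=\mathcal L_s$ is given, and choose an extension 𝓝 of maximum cardinality.

Apply Lemma 5 to each D ∈ 𝓛 in turn. Each application changes only tubes with home D and does not decrease the cardinality. Therefore $\mathcal A=\bigcup_D\mathcal A_D$ is again an extension of maximum cardinality.

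Put $\mathcal L_{s+1}=\mathcal L\cup\mathcal A$. No new tube of order s can be validly added to it, by the maximality of 𝓐. No new tube of smaller order can be validly added, because 𝓛 is s-saturated. So $\mathcal L_{s+1}$ is (s+1)-saturated.

It remains to define 𝓐. The children and margin of a tube D ∈ 𝓛 are MSO-definable from the formula for 𝓛. We encode all the digraphs $\Gamma_D$ simultaneously by

$$W=\bigcup_{D\in\mathcal L}\bigl(U_D\cap\mu(D)\bigr),\qquad R=\bigcup_{D\in\mathcal L}\{(u,v): u\to v\text{ in }\Gamma_D\text{ and }v\in\mu(D)\}.$$

Each pair in R is an edge of G with a direction. So R is specified by two edge sets, one for the pairs directed towards an ancestor in T and one for the pairs directed towards a descendant. This makes three new set parameters in all.

Margins are disjoint, so $W\cap\mu(D)=U_D\cap\mu(D)$. We recover $\Gamma_D$ from D and the parameters as follows.

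- The set $U_D$ consists of W ∩ μ(D) and the children of D adjacent to it. These children lie in $U_D$ by (H1). Conversely, a child meeting some $B\in\mathcal N_D$ is properly contained in the connected set B, so it has a neighbour in B ∩ μ(D).
- For an edge uv with $u\in U_D$, we have u → v exactly when either v lies in a child of D, or v ∈ μ(D) and (u,v) ∈ R. The first case is (H1) applied to B(u).

Hence "A is a tight tube for D" is an MSO formula in the set variables A and D. Using ≺, so is "there is X ⊆ μ(D) such that A is a component of $Z_X$". Quantifying existentially over D ∈ 𝓛 defines 𝓐. ∎

*Proof of Theorem A.* Let φ be the formula that defines $\mathcal L_{k+1}$. In an arbitrary graph G, call a choice of parameters *good* if φ defines with them a complete tubing whose members all have order at most k. Being good is expressible in MSO.

Suppose tw(G) ≤ k. By the first part of Lemma 2, the (k+1)-saturated tubing $\mathcal L_{k+1}$ is a maximal valid tubing. By the second part, it is complete. So good parameters exist.

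The transduction guesses parameters and checks that they are good. It then makes one extra copy of each vertex to serve as a node, and defines the parent and bag relations as in Lemma 1. By that lemma, every output is a tree decomposition of G of width at most k. ∎

## 7. Proof of Theorem B

This deduction is the standard one, going back to Courcelle [11]. We include it for completeness.

An *m-interface graph* is a graph in which some vertices carry distinct names from {1, …, m}, at most one name each. The gluing 𝔾 ⊕ ℍ is obtained from the disjoint union by fusing vertices with the same name and removing duplicate edges. For a graph property Π, write 𝔾 ≡ 𝔾′ if, for every m-interface graph ℍ, the underlying graphs of 𝔾 ⊕ ℍ and 𝔾′ ⊕ ℍ either both satisfy Π or both fail it. The property Π is *recognizable* if ≡ has finitely many classes for every m.

Every CMSO-definable property is recognizable [10]. For the converse, let Π be recognizable, suppose all graphs satisfying it have treewidth at most k, and take m = k+1.

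Gluing is associative and commutative, so the classes of ≡ form a finite commutative monoid M. Let $f_i$ be the operation that erases the name i. It is well defined on M, because $f_i(\mathbb G)\oplus\mathbb H$ and $\mathbb G\oplus f_i(\mathbb H)$ have the same underlying graph.

Take good parameters in a graph G, and the resulting decomposition from Lemma 1. There is a colouring c: V(G) → {1, …, k+1} that is injective on every bag: colour from the roots down, giving v a colour not used on $N(D_v)$. For any such c, define two interface graphs, with names given by c.

- $\mathbb G_v$ has vertex set $D_v\cup N(D_v)$ and all edges of G with an end in $D_v$. Its named vertices are those of $N(D_v)$.
- $\mathbb S_v$ has vertex set β(v) and all edges of G from v to $N(D_v)$. All its vertices are named.

If $w_1,\dots,w_r$ are the children of v, then

$$\mathbb G_v=f_{c(v)}\bigl(\mathbb S_v\oplus\mathbb G_{w_1}\oplus\dots\oplus\mathbb G_{w_r}\bigr).\tag{1}$$

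Also, G is the gluing of the graphs $\mathbb G_v$ over all roots v.

The CMSO sentence for Π guesses good parameters, such a colouring c, and a labelling λ: V(G) → M. It checks that (1) holds in M at every v, with λ(u) in place of each $\mathbb G_u$. It also checks that the product of the labels of the roots is a class whose graphs satisfy Π.

These checks are expressible in CMSO. There are finitely many possibilities for $\mathbb S_v$, and MSO can identify which one occurs. The powers of each element of M are ultimately periodic. So the product of the labels of a set of vertices is determined by counting each label up to a fixed threshold and modulo a fixed number.

By induction from the leaves, the equations hold exactly when λ(v) is the class of $\mathbb G_v$ for every v. Good parameters exist exactly when tw(G) ≤ k. Hence the sentence holds in G if and only if G satisfies Π. ∎

## References

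1. P. Bellenbaum and R. Diestel. Two short proofs concerning tree-decompositions. *Combin. Probab. Comput.* 11 (2002), 541–547.
2. A. Blumensath and B. Courcelle. Monadic second-order definable graph orderings. *Log. Methods Comput. Sci.* 10(1:2) (2014).
3. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25 (1996), 1305–1317.
4. H. L. Bodlaender and A. M. C. A. Koster. Safe separators for treewidth. *Discrete Math.* 306 (2006), 337–350.
5. M. Bojańczyk. *Languages recognised by finite semigroups, and their generalisations to objects such as trees and graphs, with an emphasis on definability in monadic second-order logic.* arXiv:2008.11635 (2020).
6. M. Bojańczyk, M. Grohe and Mi. Pilipczuk. Definable decompositions for graphs of bounded linear cliquewidth. *Log. Methods Comput. Sci.* 17(1:5) (2021).
7. M. Bojańczyk and Mi. Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. *LICS 2016*, 407–416. arXiv:1605.03045.
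8. M. Bojańczyk and Mi. Pilipczuk. Optimizing tree decompositions in MSO. *Log. Methods Comput. Sci.* 18(1:26) (2022).
9. M. Carr and S. L. Devadoss. Coxeter complexes and graph-associahedra. *Topology Appl.* 153 (2006), 2155–2168.
10. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85 (1990), 12–75.
11. B. Courcelle. The monadic second-order logic of graphs V: On closing the gap between definability and recognizability. *Theoret. Comput. Sci.* 80 (1991), 153–202.
12. R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.
13. G. A. Dirac. On rigid circuit graphs. *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.
14. S. Siebertz. Definable decompositions for graphs of bounded cliquewidth. arXiv:2611.36387 (2026).
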